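\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Sharp conditions for local solvability and stability\\ of a partial inverse problem on a star-shaped graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of the Sturm-Liouville potential on one edge of a star-shaped graph from a part of the spectrum, the other potentials being given. Local solvability and stability are proved in a weighted norm, with explicit weights and with constants uniform on bounded sets. The weights are shown to be optimal for every operator. This gives a necessary and sufficient condition for the unweighted problem to be well-posed. We also show that, once the eigenvalues of each cluster are replaced by their mean, the problem is locally solvable and uniformly stable for arbitrary real square-integrable potentials.

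\vspace{1cm}

{\bf \large 1. Introduction}

\bigskip

Differential operators on metric graphs describe waves in thin branching structures; their spectral theory is presented in \cite{BK13, Kur24}. An {\it inverse problem} for such an operator asks for the potentials on the edges in terms of spectral data. We refer to \cite{Mar11, PT87, FY01} for the case of an interval and to \cite{Yur05} for trees. The problem is called {\it partial} if the potential is known in advance on a part of the graph. Its prototype is the Hochstadt-Lieberman problem \cite{HL78}, and a survey is given in \cite{Bond23}.

Our subject is a star with $m$ edges of equal length, one of which carries an unknown potential. Uniqueness theorems in this setting go back to V.N.~Pivovarchik \cite{Piv00} and C.-F.~Yang \cite{Yang10}. N.P.~Bondarenko \cite{Bond18} reconstructed the potential from two of the $m$ branches of the spectrum. She proved local solvability and stability under five assumptions, the main ones separating the given eigenvalues from the Dirichlet spectra of the edges. Her method was later extended to boundary conditions containing entire functions \cite{Bond20a, Bond20b, CB24} and to arbitrary graphs \cite{Bond21}. These extensions provide criteria for uniqueness and sufficient conditions for solvability and stability, with constants that depend on the unperturbed operator.

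Stability that is uniform on balls of potentials is known for the classical inverse problems \cite{SS10} and for the Hochstadt-Lieberman problem \cite{Bond24}, which corresponds to $m = 2$; see also \cite{HK10}. It has recently been proved for complete inverse problems on stars and trees \cite{BondTree, CB26, Kuz26}, where more than one spectrum is given. For the partial problem with $m \ge 3$, we know neither a uniform estimate nor a necessary condition for stability. The difficulty is that an eigenvalue lying close to Dirichlet eigenvalues of two known edges hardly reacts to the unknown potential.

In this paper, we determine the exact effect of such eigenvalues. Theorem~\ref{thm:phase} gives local solvability and a two-sided estimate for arbitrary potentials, in a metric defined by the known edges. Theorem~\ref{thm:weight} converts this into an estimate with explicit weights, under the only condition that is necessary for uniqueness. In both theorems the constants, including the radius of solvability, are uniform. Theorem~\ref{thm:sharp} shows that the weights cannot be improved for any operator. Theorem~\ref{thm:crit} replaces the five assumptions of \cite{Bond18} by one necessary and sufficient condition, and for some operators no choice of two branches satisfies it. We therefore pass to the means of the eigenvalues over clusters. For these data the problem is locally solvable and uniformly stable with no separation assumption at all (Theorems~\ref{thm:mean} and~\ref{thm:uni}). We do not obtain an explicit global description of the solvable data; for $m = 2$ see \cite{HM04}.

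The reduction to a linear system for the Cauchy data is taken from \cite{Bond18}, and its use for proving non-uniqueness from \cite{Bond20a, CB24}. Products of solutions were applied to uniqueness and stability by G.~Borg \cite{Borg}, M.~Horv\'ath \cite{Hor05}, and M.~Horv\'ath and M.~Kiss \cite{HK10}. The use of gradients, weak continuity and the inverse function theorem follows \cite{PT87}.

\bigskip

{\bf \large 2. Problem statement}

\bigskip

Let $m \ge 2$, and let $q_1, \dots, q_m \in L_2(0,\pi)$. All potentials and all Hilbert spaces below are real. Denote by $L$ the boundary value problem
\begin{gather*}
-y_j'' + q_j(x) y_j = \la y_j, \quad x \in (0,\pi), \qquad y_j(0) = 0, \qquad j = \overline{1,m}, \\
y_1(\pi) = \dots = y_m(\pi), \qquad y_1'(\pi) + \dots + y_m'(\pi) = 0.
\end{gather*}
Let $S_j(x,\la)$ solve the $j$-th equation with $S_j(0,\la) = 0$, $S_j'(0,\la) = 1$. We write $S_j(\la)$ and $S_j'(\la)$ for the values at $x = \pi$, put $\la = \rho^2$, and denote $d/d\la$ by a dot. The zeros of $S_j(\la)$ are simple and form the Dirichlet spectrum $\sigma_j$ of the $j$-th edge. The eigenvalues of $L$, counted with multiplicities, are the zeros of
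$$
\Delta = A S_1' + B S_1, \qquad A := \prod_{j=2}^m S_j(\la), \quad g := \sum_{j=2}^m \frac{S_j'(\la)}{S_j(\la)}, \quad B := A g.
$$
Put $\om_j = \frac12 \int_0^\pi q_j \, dx$ and $\hat\om = \frac1m \sum_{j} \om_j$. The points of $\sigma_j$ have the form $n^2 + 2\om_j/\pi + o(1)$. The next lemma is known \cite{Piv07, Bond18}.

\begin{lem} \label{lem:asympt}
The eigenvalues of $L$ can be numbered so that, as $n \to \iy$,
$$
\la_{n1} = (n - \tfrac12)^2 + \tfrac{2}{\pi}\hat\om + o(1), \qquad \la_{nk} = n^2 + \tfrac{2}{\pi} z_{k-1} + o(1), \quad k = \overline{2,m},
$$
where $z_1, \dots, z_{m-1}$ are the roots of $\frac{d}{dz}\prod_{j=1}^m (z - \om_j)$, taken in any order.
\end{lem}

By a {\it subspectrum} we mean a sequence $\xi = \{\xi_s\}_{s \in \mathbb N}$ of eigenvalues such that $\xi_s = s^2/4 + O(1)$ and no number occurs more often than its multiplicity allows.

\medskip

{\bf IP.} Given $q_2, \dots, q_m$ and a sequence $\xi$, find $q_1$ for which $\xi$ is a subspectrum of $L$.

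\medskip

A tilde marks objects related to a second problem $\tilde L$. Except in Section~6, $\tilde q_j = q_j$ for $j \ge 2$. We are interested in the following property of $L$ and its subspectrum $\xi$.

\medskip

{\bf (W)} There are $\eps_0, C > 0$ such that, for every real sequence $\tilde\xi$ with $\|\tilde\xi - \xi\|_{l_2} \le \eps_0$, the IP has a unique solution $\tilde q_1$, and $\|q_1 - \tilde q_1\| \le C \|\tilde\xi - \xi\|_{l_2}$.

\medskip

The main theorem of \cite{Bond18} establishes (W) for $\xi_{2n-1} = \la_{n1}$, $\xi_{2n} = \la_{n2}$. It assumes that the $\xi_s$ are (i) distinct, (ii) positive and (iii) outside $\sigma_1 \cup \dots \cup \sigma_m$, that (iv) $z_1 \ne \om_j$ for all $j$, and that (v) $S_1(0) S_1'(0) \ne 0$.

Our results involve the following quantities. Put $d_j(\la) = \min\{1, \dist(\la, \sigma_j)\}$. Let $\de_s$ be the {\it second smallest} of the numbers $d_2(\xi_s), \dots, d_m(\xi_s)$, counted with repetitions; for $m = 2$ put $\de_s = 1$. If $\de_s > 0$, define
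\begin{equation} \label{defw}
w_s := \frac{\de_s^2}{\max\{\de_s, d_1(\xi_s)\}}, \qquad \text{so that} \quad \de_s^2 \le w_s \le \de_s.
\end{equation}

For $R \ge 1$, let $X_R$ be the set of real sequences with $|\xi_s - s^2/4| \le R$ and $|\xi_s - \xi_k| \ge 1/R$ for $s \ne k$. Any sequence of distinct real numbers $\xi_s = s^2/4 + O(1)$ lies in some $X_R$. Throughout the paper, $\|q_j\| \le R$ for $j = \overline{1,m}$. Unless stated otherwise, the positive constants $c$, $C$ and those implied by $\asymp$ depend only on $m$ and $R$.

\bigskip

{\bf \large 3. Reduction of the IP to a linear system}

\bigskip

We use the standard formulas (see \cite{Mar11, PT87, FY01})
\begin{equation} \label{asS}
S_j(x,\la) = \frac{\sin\rho x}{\rho} + O\Bigl(\frac{e^{|\mathrm{Im}\,\rho| x}}{|\rho|^2}\Bigr), \quad
S_j'(x,\la) = \cos\rho x + O\Bigl(\frac{e^{|\mathrm{Im}\,\rho| x}}{|\rho|}\Bigr), \quad |\rho| \ge 1,
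\end{equation}
which are uniform for $\|q_j\| \le R$, and
\begin{equation} \label{intS}
\begin{aligned}
S_1(\la) & = \frac{\sin\rho\pi}{\rho} - \frac{\om_1\cos\rho\pi}{\rho^2} + \frac{1}{\rho^2}\int_0^\pi K_1(t)\cos\rho t\,dt, \\
S_1'(\la) & = \cos\rho\pi + \frac{\om_1\sin\rho\pi}{\rho} + \frac{1}{\rho}\int_0^\pi N_1(t)\sin\rho t\,dt,
\end{aligned}
\end{equation}
where $\|K_1\| + \|N_1\| \le C$ and $\int_0^\pi K_1\,dt = \om_1$.

For real $\la$ and $s \in \mathbb N$, define continuous functions $r_{js} > 0$, $\theta_{js}$ and $\vv_s$ by
$$
s S_j(\la) = r_{js}\sin\theta_{js}, \quad S_j'(\la) = r_{js}\cos\theta_{js}, \quad \cot\vv_s = \frac{g}{s} = \sum_{j=2}^m \cot\theta_{js},
$$
with $\theta_{js}(-\iy) = \vv_s(-\iy) = 0$. The function $g$ decreases between its poles, which are simple and form the set $\sigma_2 \cup \dots \cup \sigma_m$. Hence $\vv_s$ is smooth, $\dot\vv_s > 0$, and $\vv_s \in \pi\mathbb Z$ exactly at these poles. The phase $\vv_s$ depends only on the known potentials. The identity $\dot S_j S_j' - S_j \dot S_j' = \|S_j(\cdot,\la)\|^2$ gives
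\begin{equation} \label{dots}
\dot\theta_{js} = \frac{s \|S_j(\cdot,\la)\|^2}{r_{js}^2}, \qquad \dot\vv_s = \sin^2\vv_s \sum_{j=2}^m \frac{\dot\theta_{js}}{\sin^2\theta_{js}}.
\end{equation}
On the segment $J_s := \{\la \colon |\la - s^2/4| \le R + 2\}$ we have
\begin{equation} \label{onJ}
r_{js} \asymp 1, \qquad s\dot\theta_{js} \asymp 1, \qquad s\dot\vv_s \ge c.
\end{equation}
The first two relations follow from \eqref{asS} for large $s$ and from Gronwall's inequality for the others. The third follows from \eqref{dots}, because $1 + \cot^2\vv_s \le (m-1)\sum_{j \ge 2}(1 + \cot^2\theta_{js})$.

The characteristic function factors as
$$
\Delta = \frac{A}{\sin\vv_s} \cdot r_{1s}\sin(\theta_{1s} + \vv_s).
$$
The first factor has a zero of order $k - 1$ at each point belonging to exactly $k \ge 2$ of the sets $\sigma_2, \dots, \sigma_m$, and no other zeros. These zeros do not depend on $q_1$, and we call them the {\it fixed} eigenvalues. The zeros $\nu_1 < \nu_2 < \dots$ of the second factor are simple and do not depend on $s$. They are determined by
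\begin{equation} \label{defnu}
\theta_{1s}(\nu_i) + \vv_s(\nu_i) = \pi i, \quad i \in \mathbb N,
\end{equation}
and we call them the {\it moving} eigenvalues. A number may be of both kinds. Note that $\de_s = 0$ if and only if $\xi_s$ is a fixed eigenvalue.

Put $I_s = \bigl((s/2 - 1/4)^2, (s/2 + 1/4)^2\bigr)$. Let $m_s = 1$ for odd $s$ and $m_s = m - 1$ for even $s$.

\begin{lem} \label{lem:loc}
There is an even $p_0 = p_0(m,R)$ such that, for $s > p_0$, the function $\Delta$ has no zeros on the circle $|\rho - s/2| = 1/4$ and has $m_s$ zeros in $I_s$, at least one of them moving. The remaining $m p_0/2$ zeros lie between $-C$ and $I_{p_0+1}$. For every even $p \ge p_0$, the numbers $\nu_1, \dots, \nu_p$ lie to the left of $I_{p+1}$.
\end{lem}

\begin{proof}
By \eqref{asS} and Rouch\'e's theorem, the zeros of $\Delta$ and $S_j$ are distributed among these regions in the same way as for zero potentials. Thus, for $s > p_0$, each $\sigma_j$ has one point in $I_s$ if $s$ is even and none if $s$ is odd. So $I_s$ contains at most $m_s - 1$ fixed eigenvalues. Each $\sigma_j$ has $p/2$ points to the left of $I_{p+1}$, so both phases in \eqref{defnu} exceed $\pi p/2$ at the left end of $I_{p+1}$.
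\end{proof}

In particular, {\it every} problem $L$ has a subspectrum of distinct moving eigenvalues: take $\nu_1, \dots, \nu_{p_0}$ and one moving eigenvalue from each $I_s$, $s > p_0$.

Let $L_2^0$ be the subspace of $L_2(0,\pi)$ consisting of functions with zero mean, and put
$$
E_u(\la) := \int_0^\pi u(t)\,\frac{\sin^2\rho t}{\rho^2}\,dt, \quad u \in L_2(0,\pi).
$$
For $u \in L_2^0$ we have $-2\la E_u(\la) = \int_0^\pi u(t)\cos 2\rho t\,dt$. The next two lemmas are versions of known facts (cf. \cite{Hor05, HK10, Hry10}).

\begin{lem} \label{lem:prod}
For $\|q_1\|, \|\tilde q_1\| \le R$, there is an operator $\mathcal P = \mathcal P(q_1,\tilde q_1)$ in $L_2(0,\pi)$ such that
$$
\int_0^\pi h(x) S_1(x,\la)\tilde S_1(x,\la)\,dx = E_{\mathcal P h}(\la), \qquad \int_0^\pi \mathcal P h\,dx = \int_0^\pi h\,dx.
$$
Moreover, $\|\mathcal P^{\pm1}\| \le C$, and $\mathcal P^{\pm 1}$ are Lipschitz in $\tilde q_1$ with constant $C$.
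\end{lem}

\begin{proof}
We have $\rho S_1(x,\la) = \sin\rho x + \int_0^x \mathcal K(x,t)\sin\rho t\,dt$, where the transformation kernel $\mathcal K$ is bounded and Lipschitz in $q_1$ in the uniform norm (see \cite{Mar11}). Multiply this by the same formula for $\tilde S_1$, and use $\sin a\sin b = \sin^2\frac{a+b}{2} - \sin^2\frac{a-b}{2}$. This yields
$$
\rho^2 S_1(x,\la)\tilde S_1(x,\la) = \sin^2\rho x + \int_0^x P(x,t)\sin^2\rho t\,dt
$$
with a kernel $P$ that is bounded and Lipschitz in the same sense. The two squares enter with opposite signs, so $\int_0^x P(x,t)\,dt = 0$. Put $(\mathcal P h)(t) = h(t) + \int_t^\pi P(x,t) h(x)\,dx$. The inverse of this Volterra operator is estimated by the Neumann series.
\end{proof}

By the Lagrange identity,
\begin{equation} \label{defW}
W(\la) := S_1'(\la)\tilde S_1(\la) - S_1(\la)\tilde S_1'(\la) = E_{\mathcal P(q_1 - \tilde q_1)}(\la).
\end{equation}
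A moving eigenvalue of $L$ is a moving eigenvalue of $\tilde L$ if and only if $W$ vanishes at it.

\begin{lem} \label{lem:samp}
For $\xi \in X_R$, the map $u \mapsto \{s^2 E_u(\xi_s)\}$ is an isomorphism of $L_2^0$ onto $l_2$. Its norm and the norm of its inverse are at most $C$.
\end{lem}

\begin{proof}
We have $s^2 E_u(\xi_s) = -2\int_0^\pi u(t)\cos st\,dt + O(\|u\|/s)$ uniformly on $X_R$. So the map is an isomorphism plus a Hilbert-Schmidt operator, and it suffices to check injectivity. Let $E_u(\xi_s) = 0$ for all $s$, and put $Y(\la) = \prod_s 4(\xi_s - \la)/s^2$. On the circles $|\rho| = (2k+1)/4$, the ratio of $Y$ to $\sin 2\rho\pi/(2\rho\pi)$ tends to $1$, since $\sum_s |s^2/4 - \la|^{-1} \to 0$. Hence the entire function $E_u/Y$ is $O(|\rho|^{-1})$ on these circles, and $u = 0$.

The set $X_R$ is compact in the topology of coordinatewise convergence. By dominated convergence, the Hilbert-Schmidt term is norm continuous in this topology. This gives the uniform bounds.
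\end{proof}

Now fix $q_1$. For $f = (N,K)$ in $\mathcal H := L_2(0,\pi) \oplus L_2^0$, define the entire functions
$$
U_f(\la) = \frac{1}{\rho^2}\int_0^\pi K(t)\cos\rho t\,dt, \quad V_f(\la) = \frac1\rho\int_0^\pi N(t)\sin\rho t\,dt, \quad W_f = S_1' U_f - S_1 V_f.
$$
To each $\tilde q_1$ with $\tilde\om_1 = \om_1$, the formulas \eqref{intS} assign an element $f = F(\tilde q_1) \in \mathcal H$ such that $\tilde S_1 = S_1 + U_f$ and $\tilde S_1' = S_1' + V_f$. Then $W = W_f$.

\begin{lem} \label{lem:cauchy}
{\rm (a)} The map $F$ is injective. Every $f$ with $\|f\| \le c$ equals $F(\tilde q_1)$ for some $\tilde q_1$, and $\|q_1 - \tilde q_1\| \asymp \|f\|$.

{\rm (b)} For $\xi \in X_R$, the operator $Tf := \{s^2 W_f(\xi_s)\}$ is an isomorphism of $\mathcal H$ onto $l_2$, and $\|T^{\pm1}\| \le C$.
\end{lem}

\begin{proof}
The injectivity of $F$ follows from \eqref{defW}, applied to two potentials with the same image. The function $\la W_f$ is even and of exponential type at most $2\pi$ in $\rho$. It vanishes at $0$, and its norm in $L_2(\mathbb R, d\rho)$ is at most $C\|f\|$. By the Paley-Wiener theorem, $W_f = E_{\mathcal U f}$ for an operator $\mathcal U \colon \mathcal H \to L_2^0$ with $\|\mathcal U\| \le C$. If $W_f \equiv 0$, then $U_f/S_1$ is entire, because $S_1$ and $S_1'$ have no common zeros. This quotient is $O(|\rho|^{-1})$ on the circles $|\rho| = k + 1/2$, so $U_f = V_f = 0$. Thus $\mathcal U$ is injective.

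Let $u \in L_2^0$ and $\|u\| \le c$. By Lemma~\ref{lem:prod}, applied with $R+1$, the map $h \mapsto \mathcal P(q_1, q_1 - h)^{-1}u$ is a contraction of the unit ball of $L_2^0$. Its fixed point satisfies $\|h\| \asymp \|u\|$, and $\mathcal U F(q_1 - h) = u$ by \eqref{defW}. Since $\|F(q_1 - h)\| \le C$, the operator $\mathcal U$ is surjective and $\|\mathcal U^{-1}\| \le C$. This proves (a), and (b) follows from Lemma~\ref{lem:samp}.
\end{proof}

Let $\tilde\om_1 = \om_1$ and $f = F(\tilde q_1)$. A real $\la$ is a moving eigenvalue of $\tilde L$ if and only if $\tilde S_1'\sin\vv_s + s\tilde S_1\cos\vv_s = 0$. This is the linear equation
\begin{equation} \label{main}
\ell_s(\la) f = -b_s(\la),
\end{equation}
where
$$
\ell_s(\la) f := s V_f \sin\vv_s + s^2 U_f \cos\vv_s, \qquad b_s(\la) := s\, r_{1s}\sin(\theta_{1s} + \vv_s).
$$

\bigskip

{\bf \large 4. Local solvability and stability}

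\bigskip

We first measure the perturbation of the data by the increments of the known phases:
$$
D_s := s\,|\vv_s(\tilde\xi_s) - \vv_s(\xi_s)|, \qquad D := \Bigl(\sum_{s=1}^\iy D_s^2\Bigr)^{1/2}.
$$

\begin{thm} \label{thm:phase}
There is $\eps_0 = \eps_0(m,R) > 0$ with the following property. Let $\xi \in X_R$ consist of moving eigenvalues of $L$, and let $\tilde\xi$ be a real sequence with $D \le \eps_0$. Then there is exactly one $\tilde q_1 \in L_2(0,\pi)$ for which all $\tilde\xi_s$ are moving eigenvalues of $\tilde L$, and
$$
cD \le \|q_1 - \tilde q_1\| \le CD.
$$
\end{thm}

\begin{proof}
By \eqref{onJ} and the monotonicity of $\vv_s$, we have $|\tilde\xi_s - \xi_s| \le C D_s \le 1$ for small $\eps_0$. In particular, $\tilde\xi_s - \xi_s \to 0$. Lemma~\ref{lem:asympt}, applied to odd $s$, shows that any solution has $\tilde\om_1 = \om_1$. So the solutions correspond to those $f$ in the range of $F$ that satisfy \eqref{main} at $\la = \tilde\xi_s$ for all $s$.

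At $\la = \xi_s$ we have $\theta_{1s} + \vv_s \in \pi\mathbb Z$. Therefore
$$
\ell_s(\xi_s) f = \pm\, s^2 W_f(\xi_s)/r_{1s}(\xi_s).
$$
By Lemma~\ref{lem:cauchy}(b), the operator $f \mapsto \{\ell_s(\xi_s) f\}$ and its inverse are bounded by $C$. On $J_s$, the functions $sV_f$, $s^2U_f$ and their derivatives are bounded by $C\|f\|$. Hence $\|\ell_s(\tilde\xi_s) - \ell_s(\xi_s)\| \le C D_s$. For small $\eps_0$, the operator $f \mapsto \{\ell_s(\tilde\xi_s) f\}$ is thus also an isomorphism with uniform bounds.

Both $\theta_{1s}$ and $\vv_s$ increase. By \eqref{onJ}, the increment of their sum between $\xi_s$ and $\tilde\xi_s$ has modulus between $D_s/s$ and $CD_s/s \le 1$. Hence $|b_s(\tilde\xi_s)| \asymp D_s$. So the system has a unique solution $f \in \mathcal H$, and $\|f\| \asymp D$. It remains to apply Lemma~\ref{lem:cauchy}(a).
\end{proof}

\begin{remark}
If $q_2 = \dots = q_m$, then \eqref{dots} gives $s\dot\vv_s \asymp 1$ on $J_s$, so $D \asymp \|\tilde\xi - \xi\|_{l_2}$ in Theorem~\ref{thm:phase}. For $m \ge 3$ this covers the zero potential, which is excluded in \cite{Bond18}.
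\end{remark}

The next lemma identifies $w_s$ as the scale on which the known phase changes.

\begin{lem} \label{lem:scale}
Let $\xi_s$ be an eigenvalue of $L$ with $|\xi_s - s^2/4| \le R$ and $\de_s > 0$.

{\rm (a)} The segment $|\la - \xi_s| \le c w_s$ contains no fixed eigenvalues, and $s\dot\vv_s \le C/w_s$ on it.

{\rm (b)} The segment $|\la - \xi_s| \le C w_s$ contains either a fixed eigenvalue or a point $\eta$ such that $s|\vv_s(\eta) - \vv_s(\xi_s)| \ge c$.
\end{lem}

\begin{proof}
We omit the index $s$ and put $d = d_1(\xi)$. If $s$ is odd and large, then $|\sin\theta_j| \ge c$ on $J_s$ by \eqref{asS}. In this case $w = 1$ and $s\dot\vv \asymp 1$ on $J_s$, and both assertions hold.

For all other $s$, the functions $y_j := s|\sin\theta_j|$ are bounded by $C$ on $J_s$. Since $s\dot\theta_j \asymp 1$ and $\theta_j \in \pi\mathbb Z$ exactly on $\sigma_j$, it follows that $y_j(\la) \asymp d_j(\la)$ for $|\la - \xi| \le 1$. Put $y = s|\sin\vv|$. The eigenvalue $\xi$ is moving, so $y(\xi) = y_1(\xi) \asymp d$. By \eqref{dots},
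\begin{equation} \label{ric}
s\dot\vv \asymp y^2\sum_{j=2}^m y_j^{-2}.
\end{equation}

(a) For $|\la - \xi| \le \de/2$ we have $d_j(\la) \ge \de/2$ for all $j \ge 2$ except possibly one index $j_0$. So there are no fixed eigenvalues here. The relation $\cot\theta_{j_0} = \cot\vv - \sum_{j \ne 1, j_0}\cot\theta_j$ implies $1/y_{j_0} \le 1/y + C/\de$. By \eqref{ric},
$$
|\dot y| \le s\dot\vv \le C(1 + y^2/\de^2) \quad \text{a.e.}
$$
Let $M = \max\{\de, d\}$, so that $y(\xi) \le C_0 M$. As long as $y \le 2C_0 M$, the right-hand side is at most $CM^2/\de^2 = CM/w$. Hence the bound $y \le 2C_0M$ persists for $|\la - \xi| \le cw$, and there $s\dot\vv \le CM/w \le C/w$.

(b) If $\de = 1$, then $w = 1$, and we take $\eta = \xi + 1$. Let $\de < 1$. Then two of the sets $\sigma_2, \dots, \sigma_m$ have points $\mu'$, $\mu''$ within distance $\de$ of $\xi$. Let $C_1 \ge 1$ be a constant, chosen below.

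Suppose that $d \le C_1\de$, so that $\de \le C_1 w$. If $\mu' = \mu''$, this point is a fixed eigenvalue. Otherwise $\vv$ changes by at least $\pi$ between $\mu'$ and $\mu''$, and one of them serves as $\eta$.

Suppose that $d > C_1\de$, so that $w = \de^2/d$. For $|\la - \xi| \le \de$, one of the $y_j$, $j \ge 2$, is at most $C\de$. So \eqref{ric} gives $-\frac{d}{d\la}\cot\vv \ge cs/\de^2$, while $|\cot\vv(\xi)| \le Cs/d$. Move from $\xi$ in the direction in which $\cot\vv$ approaches zero. Within a distance $C_2 w$, where $C_2$ is independent of $C_1$, the function $\cot\vv$ passes through zero and reaches modulus $1$. The choice $C_1 \ge C_2$ keeps us in the segment $|\la - \xi| \le \de$. At the point reached, $\vv$ has changed by at least $\pi/4$.
\end{proof}

\begin{thm} \label{thm:weight}
Let $\xi \in X_R$ be a subspectrum of $L$ with $\de_s > 0$ for all $s$. There are $\eps_0$ and $C$, depending only on $m$ and $R$, such that for every real sequence $\tilde\xi$ with
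$$
\Omega := \Biggl(\sum_{s=1}^\iy \Bigl(\frac{\tilde\xi_s - \xi_s}{w_s}\Bigr)^2\Biggr)^{1/2} \le \eps_0
$$
the IP has exactly one solution $\tilde q_1 \in L_2(0,\pi)$, and $\|q_1 - \tilde q_1\| \le C\Omega$.
\end{thm}

\begin{proof}
For small $\eps_0$ the numbers $\tilde\xi_s$ are distinct. By Lemma~\ref{lem:scale}(a), none of them is fixed, and $D \le C\Omega$. So $\tilde\xi$ is a subspectrum of $\tilde L$ if and only if all $\tilde\xi_s$ are moving eigenvalues of $\tilde L$. Apply Theorem~\ref{thm:phase}.
\end{proof}

\bigskip

{\bf \large 5. Necessary and sufficient conditions}

\bigskip

We now show that neither the hypothesis $\de_s > 0$ nor the weights in Theorem~\ref{thm:weight} can be improved, whatever the problem $L$ is.

\begin{thm} \label{thm:sharp}
Let $\xi$ be a subspectrum of $L$.

{\rm (a)} If $\de_s = 0$ for some $s$, then the IP for $\xi$ has infinitely many solutions in every neighborhood of $q_1$.

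{\rm (b)} Let $\xi \in X_R$ and $\de_s > 0$ for all $s$. For every $a \in (0,c]$ and every $s$, one can change the single term $\xi_s$ by at most $Cw_s$ so that the new IP has a solution $\tilde q_1$ with $\|q_1 - \tilde q_1\| \asymp a$. Consequently, if the conclusion of Theorem~\ref{thm:weight} holds for $L$ and $\xi$ with some weights $w_s' > 0$ and some constants, then $w_s' = O(w_s)$.
\end{thm}

\begin{proof}
(a) For each number that occurs in $\xi$ more often than its multiplicity as a fixed eigenvalue (which may be zero), choose one index at which it occurs. Let $Z$ be the set of chosen indices. The numbers $\xi_s$, $s \in Z$, are distinct moving eigenvalues. If $W$ vanishes at all of them, then $\xi$ is a subspectrum of $\tilde L$.

A fixed eigenvalue present in $\xi$ either contributes no index to $Z$, or occurs at least twice and contributes one. Hence $Z \ne \mathbb N$. Shift the terms with $s \notin Z$ by at most $1$ to make all the terms distinct. Lemma~\ref{lem:cauchy}(b), applied to this sequence with a larger $R$, gives $f \ne 0$ with $W_f(\xi_s) = 0$ for $s \in Z$. By Lemma~\ref{lem:cauchy}(a), the small multiples of $f$ yield distinct solutions.

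(b) Choose $\eta'$ with $s|\vv_s(\eta') - \vv_s(\xi_s)| = a$. If Lemma~\ref{lem:scale}(b) provides a point $\eta$, take $\eta'$ between $\xi_s$ and $\eta$. Apply Theorem~\ref{thm:phase} to the sequence $\xi$ with $\xi_s$ replaced by $\eta'$. We obtain $\tilde q_1$ with $\|q_1 - \tilde q_1\| \asymp a$. As the new $s$-th term take $\eta'$ if $\eta$ exists, and the fixed eigenvalue from Lemma~\ref{lem:scale}(b) otherwise. For small $a$, in both cases this is an eigenvalue of $\tilde L$ different from all $\xi_k$, $k \ne s$.

If $w_s/w_s' \to 0$ along a subsequence, then these perturbations tend to zero in the norm with the weights $w_s'$, while $\|q_1 - \tilde q_1\| \ge ca$. This proves the last assertion.
\end{proof}

\begin{thm} \label{thm:crit}
For any problem $L$ and any subspectrum $\xi$ of it, the following are equivalent.

{\rm (a)} $\inf_s \de_s > 0$.

{\rm (b)} The property {\rm (W)} holds.

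{\rm (c)} The IP has exactly one solution for every real $\tilde\xi$ with $\|\tilde\xi - \xi\|_{l_2}$ small enough.

{\rm (d)} There is $a > 0$ such that the solutions $\tilde q_1$ with $\|q_1 - \tilde q_1\| \le a$ tend to $q_1$ as $\|\tilde\xi - \xi\|_{l_2} \to 0$.

For $\xi_{2n-1} = \la_{n1}$, $\xi_{2n} = \la_{n2}$, condition {\rm (a)} means that no $\xi_s$ belongs to two of the sets $\sigma_2, \dots, \sigma_m$, and that $z_1 = \om_j$ for at most one $j \ge 2$.
\end{thm}

\begin{proof}
If all $\de_s$ are positive, then the $\xi_s$ are simple eigenvalues, so $\xi \in X_R$ for some $R$. In view of \eqref{defw}, Theorem~\ref{thm:weight} gives (a)$\Rightarrow$(b), and Theorem~\ref{thm:sharp} gives (d)$\Rightarrow$(a). Clearly, (b) implies (c) and (d). The last assertion follows from Lemma~\ref{lem:asympt} and the asymptotics of $\sigma_j$.

It remains to prove (c)$\Rightarrow$(a). Assume (c). By Theorem~\ref{thm:sharp}(a), all $\de_s$ are positive, and $\de_s = 1$ for large odd $s$. Suppose that $\de_{2n} \to 0$ along a subsequence, and take a large $n$ from it. Two of the sets $\sigma_2, \dots, \sigma_m$ have points $\mu' \le \mu''$ within distance $\de_{2n}$ of $\xi_{2n}$. If $\mu' = \mu''$, replace $\xi_{2n}$ by this fixed eigenvalue. The new IP has infinitely many solutions by Theorem~\ref{thm:sharp}(a), which contradicts (c). Let $\mu' < \mu''$. We will find $\tilde\xi_{2n} \in (\mu',\mu'')$ such that the IP has no solution when $\xi_{2n}$ is replaced by $\tilde\xi_{2n}$.

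By \eqref{asS}, $(Tf)_s = (T_0 f)_s + O(\|f\|/s)$, where
$$
(T_0 f)_s = 4\cos\frac{s\pi}{2}\int_0^\pi K(t)\cos\frac{st}{2}\,dt - 4\sin\frac{s\pi}{2}\int_0^\pi N(t)\sin\frac{st}{2}\,dt.
$$
So $T - T_0$ is compact. The elements $f_n^0 = (0,\cos nt)$ tend to zero weakly, and only the $2n$-th entry of $T_0 f_n^0$ is nonzero. Hence $f_n := T^{-1}T_0 f_n^0$ satisfies $\|f_n - f_n^0\| \to 0$, and it spans the space of all $f$ with $W_f(\xi_s) = 0$ for $s \ne 2n$. For $U = U_{f_n}$ we obtain
$$
n^2 U(\la) = \tfrac{\pi}{2} + o(1) \ \text{ on } [\mu',\mu''], \qquad n^2 U(\xi_{2n+1}) = 1 + o(1).
$$
Put $V = V_{f_n}$ and $\kappa = -S_1(\xi_{2n+1})/U(\xi_{2n+1})$. Then $|\kappa| = n(1 + o(1))$. Since $W_{f_n}(\xi_{2n+1}) = 0$, both $S_1 + \kappa U$ and $S_1' + \kappa V$ vanish at $\xi_{2n+1}$. Therefore $\kappa f_n$ is not in the range of $F$.

On $[\mu',\mu'']$ we have $S_1 = O(n^{-2})$, so $S_1 + \kappa U$ has no zeros there. Between two consecutive poles, $g$ decreases from $+\iy$ to $-\iy$. Hence there is $\tilde\xi_{2n} \in (\mu',\mu'')$, which is not a pole of $g$, such that
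\begin{equation} \label{kappa}
S_1' + \kappa V + g\,(S_1 + \kappa U) = 0 \quad \text{at } \la = \tilde\xi_{2n}.
\end{equation}
Suppose that $\tilde q_1$ solves the modified IP. Then $\tilde\om_1 = \om_1$ and $W(\xi_s) = 0$ for $s \ne 2n$. So $F(\tilde q_1) = \kappa' f_n$ with some $\kappa' \ne \kappa$, and \eqref{kappa} also holds with $\kappa'$. It follows that $S_1' + gS_1 = V + gU = 0$ at $\tilde\xi_{2n}$, whence $W_{f_n}(\tilde\xi_{2n}) = 0$. Lemma~\ref{lem:cauchy}(b), applied to the modified sequence, gives $f_n = 0$. Thus the modified IP has no solution. Since $|\tilde\xi_{2n} - \xi_{2n}| \le \de_{2n} \to 0$, this contradicts (c).
\end{proof}

\begin{remark}
Condition (a) follows from the assumptions (iii) and (iv) of \cite{Bond18}, and it is void for $m = 2$. Its sufficiency for a fixed $L$ is close to the results of \cite{Bond20b}; the new points are the necessity and the uniformity. In fact, the constants in (W) depend only on $m$, $\inf_s \de_s$ and upper bounds for $\|q_j\|$ and $|\xi_s - s^2/4|$. Indeed, \eqref{onJ}, \eqref{defnu} and Lemma~\ref{lem:scale}(a) give $|\xi_k - \xi_s| \ge cw_s$ for $k \ne s$.
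\end{remark}

\begin{remark} \label{rem:bad}
If $m \ge 3$ and $\om_1 = \dots = \om_m$, then $\de_{2n} \to 0$ for every subspectrum. So (W) fails however the eigenvalues are chosen.
\end{remark}

\bigskip

{\bf \large 6. Uniform stability by the means of eigenvalues}

\bigskip

In this section, we modify the data so as to cover all potentials, including those of Remark~\ref{rem:bad}. For $s > p_0$, let $\tau_s$ be the arithmetic mean of the $m_s$ eigenvalues in $I_s$. Thus, for large $n$,
$$
\tau_{2n-1} = \la_{n1}, \qquad \tau_{2n} = \frac{\la_{n2} + \dots + \la_{nm}}{m-1}.
$$
Let $\mathcal E$ be the Hilbert space of sequences $x_s = x_\iy + \varkappa_s$, $\{\varkappa_s\} \in l_2$, with the norm $(x_\iy^2 + \sum_s \varkappa_s^2)^{1/2}$. All the potentials of $L$ and $\tilde L$ now range over the closed ball of radius $R$, and $h_j := q_j - \tilde q_j$.

Let $\Psi(x,\la)$ be the solution of the equation on the first edge with $\Psi(\pi,\la) = A$, $\Psi'(\pi,\la) = -B$. Then $\Psi(0,\la) = \Delta$. If $h_j = 0$ for $j \ge 2$, the Lagrange identity gives
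\begin{equation} \label{difDelta}
\Delta(\la) - \tilde\Delta(\la) = \int_0^\pi h_1(x)\Psi(x,\la)\tilde S_1(x,\la)\,dx.
\end{equation}

\begin{lem} \label{lem:grad}
For $s > p_0$, the mean $\tau_s$ is a continuously differentiable function of the potentials. Its gradient with respect to $q_j$ is $\frac{1 - \cos sx}{m\pi} + \beta_{sj}(x)$, where $\|\beta_{sj}\| \le C/s$.
\end{lem}

\begin{proof}
By symmetry, let $j = 1$. We have $m_s\tau_s = \frac{1}{2\pi i}\oint \la\dot\Delta\Delta^{-1}d\la$, the integral being taken over $|\rho - s/2| = 1/4$. Using \eqref{difDelta} and integrating by parts, we find that the gradient of $m_s\tau_s$ is $-\frac{1}{\pi i}\oint \rho\, S_1(x,\la)\Psi(x,\la)\Delta^{-1}d\rho$. On this circle, \eqref{asS} and its analog for solutions normalized at $x = \pi$ yield
$$
\frac{\rho\, S_1(x,\la)\Psi(x,\la)}{\Delta(\la)} = \sin\rho x\cos\rho x + \frac{\sin^2\rho x}{m}\bigl(\tan\rho\pi - (m-1)\cot\rho\pi\bigr) + O\Bigl(\frac1s\Bigr)
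$$
uniformly in $x$. The residue of the main term at $\rho = s/2$ is $-\frac{m_s}{m\pi}\sin^2\frac{sx}{2}$.
\end{proof}

Integrating along a segment, we obtain
\begin{equation} \label{diftau}
\tau_s - \tilde\tau_s = \frac{1}{m\pi}\sum_{j=1}^m\int_0^\pi h_j(x)(1 - \cos sx)\,dx + O\Bigl(\frac1s\sum_{j=1}^m\|h_j\|\Bigr).
\end{equation}
Comparison with zero potentials shows that $\{\tau_s - s^2/4\} \in \mathcal E$.

The gradient of $\theta_{1s}$ with respect to $q_1$ is $-sS_1^2(x,\la)/r_{1s}^2$. By \eqref{dots} and \eqref{defnu}, the gradient of $\nu_i$ is
\begin{equation} \label{gradnu}
\gamma_i S_1^2(x,\nu_i), \qquad 0 < \gamma_i \le \|S_1(\cdot,\nu_i)\|^{-2}.
\end{equation}
Since $\nu_i \ge -C$, these gradients are bounded by $C$. Let $\la_1 \le \la_2 \le \dots$ be all the eigenvalues of $L$. Change one potential at a time, regarding its edge as the first one, and use \eqref{gradnu}. Together with \eqref{diftau}, this gives
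\begin{equation} \label{direct}
\sup_i |\la_i - \tilde\la_i| + \|\{\tau_s - \tilde\tau_s\}_{s > p_0}\|_{\mathcal E} \le C\sum_{j=1}^m\|h_j\|.
\end{equation}

Recall that weak convergence of potentials implies convergence of the solutions and their derivatives, uniformly for bounded $\la$ (see \cite[Chapter~1]{PT87}). Hence, for fixed $q_2, \dots, q_m$, the numbers $\nu_i$ and the gradients \eqref{gradnu} converge when $q_1$ converges weakly.

\begin{lem} \label{lem:comp}
Let $L^k$ and $\tilde L^k$, $k \in \mathbb N$, differ only on the first edge, with $h^k := q_1^k - \tilde q_1^k \ne 0$. Suppose that $\|\{\tau_s^k - \tilde\tau_s^k\}_{s > p}\|_{\mathcal E} = o(\|h^k\|)$ for some $p \ge p_0$. Then, along a subsequence, all the potentials converge weakly, and $e^k := h^k/\|h^k\|$ converges in norm to some $e \in L_2^0$ with $\|e\| = 1$.
\end{lem}

\begin{proof}
By \eqref{diftau}, $\int_0^\pi e^k dx \to 0$, and for each $M \ge p$ we have
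$$
\sum_{s > M}\Bigl(\int_0^\pi e^k(x)\cos sx\,dx\Bigr)^2 \le \frac{C}{M} + o(1), \quad k \to \iy.
$$
So every weakly convergent subsequence of $\{e^k\}$ converges in norm.
\end{proof}

Fix $q_2, \dots, q_m$ and an even $p \ge p_0$. Define
$$
\Phi(q_1) := \{\Phi_s - s^2/4\}_{s \in \mathbb N}, \qquad \Phi_s := \nu_s \ \ (s \le p), \qquad \Phi_s := \tau_s \ \ (s > p).
$$
The numbers $\nu_s$ are obtained from the spectrum by deleting the fixed eigenvalues, which are known. Like a subspectrum, these data contain two numbers for each $n$.

\begin{thm} \label{thm:mean}
For arbitrary $q_2, \dots, q_m$, the map $\Phi$ is a $C^1$-diffeomorphism of the ball $\|q_1\| < R$ onto an open subset of $\mathcal E$. For all $q_1$ and $\tilde q_1$ in this ball,
$$
C^{-1}\|q_1 - \tilde q_1\| \le \|\Phi(q_1) - \Phi(\tilde q_1)\|_{\mathcal E} \le C\|q_1 - \tilde q_1\|,
$$
where $C$ depends only on $R$, $p$ and $q_2, \dots, q_m$.
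\end{thm}

\begin{proof}
We work on the closed ball. Put $Z_s = \{s\}$ for $s \le p$ and $Z_s = \{i \colon \nu_i \in I_s\}$ for $s > p$. By Lemma~\ref{lem:loc} and the continuity of $\nu_i$, these sets are nonempty, disjoint and independent of $q_1$. Up to an additive constant and a positive factor, $\Phi_s$ equals $\sum_{i \in Z_s}\nu_i$. Let $H_s$ be the convex hull of $\{\nu_i \colon i \in Z_s\}$. The segments $H_s$ are disjoint and lie within a bounded distance of $s^2/4$, by Lemma~\ref{lem:asympt}. So Lemma~\ref{lem:samp} implies:
\begin{equation} \label{zeros}
\text{if $u \in L_2^0$ and $E_u$ has a zero in every $H_s$, then $u = 0$.}
\end{equation}

{\it Injectivity of $\Phi$.} Let $\Phi(q_1) = \Phi(\tilde q_1)$. Then $h_1 \in L_2^0$ by \eqref{diftau}. By \eqref{defnu}, the number
$$
\tilde\theta_{1s}(\nu_i) - \theta_{1s}(\nu_i) = \tilde\theta_{1s}(\nu_i) + \vv_s(\nu_i) - \pi i
$$
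has the sign of $\nu_i - \tilde\nu_i$. Since $\sum_{i \in Z_s}(\nu_i - \tilde\nu_i) = 0$, the function $\tilde\theta_{1s} - \theta_{1s}$ has a zero in $H_s$, and so has $W$. Now \eqref{defW} and \eqref{zeros} give $q_1 = \tilde q_1$.

{\it Invertibility of the derivative.} By Lemma~\ref{lem:grad} and \eqref{gradnu}, the coordinatewise derivative $\Phi'(q_1)$ is the sum of the isomorphism
$$
e \mapsto \Bigl\{\frac{1}{m\pi}\int_0^\pi e(x)(1 - \cos sx)\,dx\Bigr\}_{s \in \mathbb N}
$$
of $L_2(0,\pi)$ onto $\mathcal E$ and a Hilbert-Schmidt operator. The latter is norm continuous in $q_1$ by dominated convergence, so $\Phi$ is of class $C^1$. Let $\Phi'(q_1)e = 0$. Letting $s \to \iy$, we get $e \in L_2^0$. By \eqref{gradnu} and Lemma~\ref{lem:prod}, $\sum_{i \in Z_s}\gamma_i E_u(\nu_i) = 0$ for $u = \mathcal P(q_1,q_1)e$ and all $s$. As $\gamma_i > 0$, the function $E_u$ has a zero in every $H_s$, and $e = 0$ by \eqref{zeros}. Thus $\Phi'(q_1)$ is invertible, and the first assertion follows from the inverse function theorem.

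{\it The estimates.} The upper one follows from \eqref{diftau} and \eqref{gradnu}. If the lower one fails, there are pairs with $\|\Phi(q_1^k) - \Phi(\tilde q_1^k)\|_{\mathcal E} = o(\|h^k\|)$. Pass to the subsequence given by Lemma~\ref{lem:comp}. The weak limits of $q_1^k$ and $\tilde q_1^k$ have the same values of all $\Phi_s$, so they are equal to one potential $q_1$. By dominated convergence,
$$
0 = \lim_{k \to \iy}\frac{\Phi_s(q_1^k) - \Phi_s(\tilde q_1^k)}{\|h^k\|} = \lim_{k \to \iy}\int_0^1\Phi_s'(\tilde q_1^k + th^k)e^k\,dt = \Phi_s'(q_1)e
$$
for every $s$. Hence $e = 0$, which contradicts $\|e\| = 1$.
\end{proof}

Since the image of $\Phi$ is open, none of these data can be omitted. If finitely many further eigenvalues are added, the constant becomes independent of the known potentials, and these potentials may be perturbed as well.

\begin{thm} \label{thm:uni}
There are $p_1$ and $C$, depending only on $m$ and $R$, such that any two problems with $\|q_j\|, \|\tilde q_j\| \le R$, $j = \overline{1,m}$, satisfy
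$$
\|q_1 - \tilde q_1\| \le C\Bigl(\max_{i \le p_1}|\la_i - \tilde\la_i| + \|\{\tau_s - \tilde\tau_s\}_{s > p_0}\|_{\mathcal E} + \sum_{j=2}^m\|q_j - \tilde q_j\|\Bigr).
$$
\end{thm}

\begin{proof}
In view of \eqref{direct}, we may assume that $\tilde q_j = q_j$ for $j \ge 2$. If the assertion is false, there are pairs $L^k$, $\tilde L^k$ as in Lemma~\ref{lem:comp} with
$$
\max_{i \le k}|\la_i^k - \tilde\la_i^k| + \|\{\tau_s^k - \tilde\tau_s^k\}_{s > p_0}\|_{\mathcal E} \le \|h^k\|/k.
$$
The characteristic functions have order $1/2$, and their ratio tends to $1$ as $\la \to -\iy$. By Hadamard's theorem,
$$
\frac{\tilde\Delta^k(\la)}{\Delta^k(\la)} = \prod_{i=1}^\iy\Bigl(1 + \frac{\tilde\la_i^k - \la_i^k}{\la_i^k - \la}\Bigr).
$$
For $\la \le -C$ we have $\la_i^k - \la \ge ci^2$ by Lemma~\ref{lem:loc}. Using \eqref{direct} for $i > k$, we get $\Delta^k(\la) - \tilde\Delta^k(\la) = O(\|h^k\|/k)$ for each such $\la$. Divide \eqref{difDelta} by $\|h^k\|$ and pass to the limit along the subsequence of Lemma~\ref{lem:comp}. For the limit potentials we obtain
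$$
\int_0^\pi e(x)\Psi(x,\la)\tilde S_1(x,\la)\,dx = 0
$$
for $\la \le -C$, and hence for all $\la$.

Write $\Psi = A\psi_1 + B\psi_2$, where the solutions $\psi_1$, $\psi_2$ have the Cauchy data $(1,0)$ and $(0,-1)$ at $x = \pi$. The entire functions $G_l(\la) := \int_0^\pi e\,\psi_l\,\tilde S_1\,dx$, $l = 1,2$, satisfy $G_1 = -gG_2$. So $G_2$ vanishes at the poles of $g$, in particular on $\sigma_2$. Since $G_2 = O(|\rho|^{-2}e^{|\mathrm{Im}\,\rho|\pi})$, the entire function $G_2/S_2$ tends to zero on the circles $|\rho| = n + 1/2$. Thus $G_1 = G_2 = 0$. As $S_1(x,\la)$ is a linear combination of $\psi_1$ and $\psi_2$, we conclude that $\int_0^\pi e\,S_1\tilde S_1\,dx \equiv 0$. By Lemma~\ref{lem:prod}, $e = 0$, which contradicts $\|e\| = 1$.
\end{proof}

\begin{remark}
For $m = 2$, Theorem~\ref{thm:uni} is the Dirichlet version of the main result of \cite{Bond24}. By \eqref{direct}, the expression in its parentheses is equivalent to $\sum_{j=1}^m\|q_j - \tilde q_j\|$, so the estimate is of the best possible order for every $m$.
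\end{remark}

\end{document}
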